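\documentclass{article}
\usepackage[top=1in,bottom=1.1in,left=1in,right=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Failure of the Lindenstrauss--Pe\l czy\'nski Extension Theorem\\ for Preduals of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study which Banach spaces can replace $C(K)$ as the target in the Lindenstrauss--Pe\l czy\'nski theorem on the extension of operators from subspaces of $c_0$. According to an assertion that dates from 1971, every isometric predual of $L_1$ can. We show that this is false: there is an isometric predual $\Lambda$ of $\ell_1$ such that all operators from a subspace $E$ of $c_0$ into $\Lambda$ extend to $c_0$ only if $E$ is complemented. This answers in the negative the question of Castillo, Moreno and Su\'arez whether the theorem holds for all $\mathcal{L}_\infty$-spaces that are quotients of $C[0,1]$. We also prove that the separable targets for which it holds with constant $1+\varepsilon$, for every $\varepsilon>0$, are exactly the $G$-spaces. Finally, if all operators from subspaces of a Banach space $X$ into the Gurariy space extend to $X$, then $X$ is asymptotically Hilbertian.
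\end{abstract}

\section{Introduction}
Lindenstrauss and Pe\l czy\'nski \cite{LinPel71} proved that every operator $T$ from a subspace of $c_0$ into a space $C(K)$ has, for each $\varepsilon>0$, an extension to $c_0$ of norm at most $(1+\varepsilon)\|T\|$. Johnson and Zippin obtained extension theorems for $C(K)$-valued operators on subspaces of $c_0(\Gamma)$ \cite{JohZip89} and on weak$^*$ closed subspaces of $\ell_1$ \cite{JohZip95}. Zippin \cite{Zip90,Zip91} showed that such results amount to choosing extensions of functionals in a weak$^*$ continuous way, and that from subspaces of $\ell_p$, $1<p<\infty$, one can extend with no increase of the norm. A systematic study was carried out by Kalton \cite{Kal07,Kal08}.

The natural candidates to replace $C(K)$ are the Lindenstrauss spaces, that is, the isometric preduals of $L_1$, since these are the targets for which compact operators always extend with almost the same norm \cite{Lin64}. It is asserted in \cite[Remark 2, p.~234]{LinPel71} that the theorem on subspaces of $c_0$ remains valid for them (we follow the account in \cite{CasMorSua06}). This assertion led Castillo, Moreno and Su\'arez \cite{CasMorSua06} to call $Y$ a Lindenstrauss--Pe\l czy\'nski space if every operator from a subspace of $c_0$ into $Y$ extends to $c_0$. It has been treated as a known result; for instance, it is quoted in \cite[Section 4]{CasPap16} with a reference to \cite{LinPel71,CasSua09}.

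Every Lindenstrauss--Pe\l czy\'nski space is an $\mathcal{L}_\infty$-space. Zippin \cite[Problem 6.15]{Zip03} asked about the converse, and a counterexample based on the Bourgain--Pisier construction \cite{BouPis83} was given in \cite{CasMorSua06}. Counterexamples that do not contain $\ell_1$, and even isomorphically polyhedral ones, were later found in \cite{CasMorSua09,CasPap16}. All these spaces fail Pe\l czy\'nski's property (V), so none of them is a quotient of a $C(K)$-space or isomorphic to a Lindenstrauss space. In \cite[Question 2]{CasMorSua06} it is asked whether every $\mathcal{L}_\infty$-space which is a quotient of $C[0,1]$ is a Lindenstrauss--Pe\l czy\'nski space.

We show that the answer is negative and that the assertion on Lindenstrauss spaces is itself false. In Section \ref{sect-predual} we construct one isometric predual of $\ell_1$ for which extension fails from every uncomplemented subspace of $c_0$. The argument is elementary and uses none of the extension theorems above. In Section \ref{sect-G} we determine the separable targets for which the theorem holds in its original $(1+\varepsilon)$ form: they are the $G$-spaces. Section \ref{sect-lsc} concerns other domains. There we express the extendability of operators into Lindenstrauss spaces through the lower semi-continuity of a multivalued extension mapping, and deduce that it fails for some subspace of every Banach space that is not asymptotically Hilbertian. This applies in particular to $\ell_p$ and $L_p$ for $p\ne 2$.

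\section{Preliminaries}\label{prelim}
All Banach spaces are real, subspaces are closed unless stated otherwise, and operators are linear and bounded. We write $B_X$ for the closed unit ball of $X$, $A^\perp\subseteq X^*$ for the annihilator of $A\subseteq X$, and $\mathbb{N}=\{1,2,\dots\}$. The positive and negative parts of $t\in\mathbb{R}$ are $t^+$ and $t^-$. The unit vectors of $c_0$ and of $\ell_1=c_0^*$ are denoted by $e_i$ and $e_i^*$, respectively. If $(d_r)$ is a weak$^*$ null sequence in $\ell_1$, then approximating $y$ by finitely supported vectors gives
\begin{equation}\label{eq-additive}
\lim_{r\to\infty}\left(\|y+d_r\|-\|d_r\|\right)=\|y\|,\quad\text{for every } y\in\ell_1.
\end{equation}

An operator is {\it upper semi-Fredholm} if it has closed range and finite-dimensional kernel. This is the case whenever it is bounded below on a subspace of finite codimension. The index, with values in $\mathbb{Z}\cup\{-\infty\}$, is locally constant on the set of such operators (see \cite[Section 2.c]{LinTza77}).

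We use the {\it principle of local reflexivity} in the following form \cite{JohRosZip71}. Given a finite-dimensional $G\subseteq Y^{**}$, a finite set $A\subseteq Y^*$ and $\delta>0$, there is an operator $S:G\to Y$ with $\|S\|\le 1+\delta$ which is the identity on $G\cap Y$ and satisfies $\xi(Sg)=g(\xi)$ for $g\in G$ and $\xi\in A$.

A {\it Lindenstrauss space} is a Banach space whose dual is isometric to some $L_1(\nu)$. Such a space is an $\mathcal{L}_\infty$-space. Every separable Lindenstrauss space is isomorphic to a quotient of $C[0,1]$ \cite{JohZip73}. It is also isometric to a $1$-complemented subspace of the {\it Gurariy space} $\mathbb{G}$, which is itself a separable Lindenstrauss space \cite{Lus76,Woj72}.

\begin{theorem}[Lindenstrauss {\cite[Chapters IV and VI]{Lin64}}]\label{thm-balls}
A Banach space $Y$ is a Lindenstrauss space if and only if, whenever $x_1,\dots,x_l\in Y$ and $r_1,\dots,r_l>0$ satisfy $\|x_i-x_j\|\le r_i+r_j$ for all $i,j$, there exists for each $\varepsilon>0$ a point $u\in Y$ with $\|u-x_i\|\le r_i+\varepsilon$ for all $i$.
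\end{theorem}

A {\it $G$-space} is a Banach space isometric to
\[\{f\in C(K): f(s_\iota)=\lambda_\iota f(t_\iota)\text{ for all }\iota\in I\},\]
where $K$ is a compact Hausdorff space and $(s_\iota,t_\iota,\lambda_\iota)_{\iota\in I}$ is a family in $K\times K\times\mathbb{R}$. Every $G$-space is a Lindenstrauss space.

\begin{theorem}[Effros \cite{Eff71}, Taylor \cite{Tay71}]\label{thm-Effros}
A nonzero Lindenstrauss space $Y$ is a $G$-space if and only if every point in the weak$^*$ closure of the set of extreme points of $B_{Y^*}$ is a scalar multiple of an extreme point.
\end{theorem}

A multivalued mapping $\Phi$ between topological spaces is {\it lower semi-continuous} if the points $x$ for which $\Phi(x)$ meets a given open set always form an open set. When $\Phi$ is defined on a convex symmetric set and takes its values in a vector space, we call it {\it absolutely convex} if its graph is convex and symmetric.

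\begin{theorem}[Lazar, Lindenstrauss {\cite[Theorem 2.2]{LazLin71}}]\label{thm-LL}
Let $Y$ be a Lindenstrauss space and let $\Phi$ be an absolutely convex, weak$^*$ lower semi-continuous mapping on $B_{Y^*}$ whose values are nonempty closed convex subsets of a Fr\'echet space. Then $\Phi$ has an affine, odd and weak$^*$ continuous selection.
\end{theorem}

A Banach space $X$ is {\it asymptotically Hilbertian} if there is a constant $\beta$ such that, for every $n$, some subspace of finite codimension in $X$ has all its $n$-dimensional subspaces $\beta$-isomorphic to $\ell_2^n$. The last two results are needed only in Section \ref{sect-lsc}.

\begin{theorem}[Bourgain, see {\cite[Chapter VI]{GhoGodMauSch87}}]\label{thm-slices}
Let $X$ contain no isomorphic copy of $\ell_1$, let $C_0\subseteq X^*$ be nonempty, convex and weak$^*$ compact, and let $\varepsilon>0$. Then there are weak$^*$ open half-spaces $U_1,\dots,U_l$ meeting $C_0$ and positive numbers $\alpha_1,\dots,\alpha_l$ with sum $1$ such that $\sum_j\alpha_j(U_j\cap C_0)$ has diameter less than $\varepsilon$.
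\end{theorem}

\begin{theorem}[Figiel, Lindenstrauss, Milman {\cite[Section 6]{FigLinMil77}}]\label{thm-FLM}
For every $s\ge1$ there is $\beta(s)$ with the following property. If every subspace of a finite-dimensional space $G$ is the range of a projection of norm at most $s$, then $G$ is $\beta(s)$-isomorphic to a Hilbert space.
\end{theorem}

\section{A predual of $\ell_1$ and the complemented subspaces of $c_0$}\label{sect-predual}

Our space is a $c_0$-sum of spaces $\Lambda_n$ whose elements are bounded functions that asymptotically equal prescribed averages of their own values. Conditions of this kind occur in the representing matrices of Lazar and Lindenstrauss \cite{LazLin71} and in the example of Benyamini and Lindenstrauss \cite{BenLin72}, and $c_0$-sums of increasingly distorted copies of $c_0$ are used in \cite{CabCasKalYos03}. We alternate two operations. The first perturbs a functional on a subspace $E$ of $c_0$ by $\pm e_i^*|_E$, and the second averages the perturbations. Suitable averages cancel on $E$, but the corresponding averages of the extensions to $c_0$ do not, and each round adds $1$ to the norm of any extension.

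For $m\in\mathbb{N}$ let
\[S_m=\{\mu\in\ell_1:\|\mu\|=1\text{ and }\mu(i)=0\text{ for }i\le m\}.\]
Since these sets are separable, we can fix a sequence $(m_j,\mu_j)_{j\in\mathbb{N}}$ with $\mu_j\in S_{m_j}$ that has the following property.
\begin{itemize}
\item[(D)] For every $m\in\mathbb{N}$ and $\mu\in S_m$ there is an infinite set $J\subseteq\mathbb{N}$ such that $m_j=m$ for $j\in J$ and $\|\mu_j-\mu\|\to0$ as $j\to\infty$ in $J$.
\end{itemize}

Let $n\in\mathbb{N}$. Denote by $\Gamma_n$ the countable set of symbols
\[a_{k,m}\quad(0\le k\le n,\ m\in\mathbb{N})\qquad\text{and}\qquad b^+_{k,m,i},\ b^-_{k,m,i}\quad(0\le k<n,\ m\in\mathbb{N},\ i>m).\]
We say that $a_{k,m}$ has {\it level} $2k$ and that $b^\pm_{k,m,i}$ has level $2k+1$. Write $\delta(\gamma)$ for the unit vector of $\ell_1(\Gamma_n)$ at $\gamma$. For $k<n$ and $\mu\in S_m$ consider the probability measure
\[q_{k,m}(\mu)=\sum_{i>m}\left(\mu(i)^+\,\delta(b^+_{k,m,i})+\mu(i)^-\,\delta(b^-_{k,m,i})\right).\]
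Note that $\|q_{k,m}(\mu)-q_{k,m}(\mu')\|=\|\mu-\mu'\|$. Define $p:\Gamma_n\to\ell_1(\Gamma_n)$ by
\[p(a_{0,m})=0,\qquad p(b^\pm_{k,m,i})=\delta(a_{k,m}),\qquad p(a_{k+1,j})=q_{k,m_j}(\mu_j).\]
Thus, if $\gamma$ has positive level, $p(\gamma)$ is a probability measure on the preceding level. Let $P$ be the operator on $\ell_\infty(\Gamma_n)$ given by $(Pf)(\gamma)=\langle p(\gamma),f\rangle$, and set
\[\Lambda_n=\{f\in\ell_\infty(\Gamma_n): f-Pf\in c_0(\Gamma_n)\},\qquad \Lambda=\Big(\sum_{n=1}^\infty\Lambda_n\Big)_{c_0},\]
where $\Lambda_n$ carries the supremum norm.

\begin{lemma}\label{lemma-predual}
The space $\Lambda_n$ is isomorphic to $c_0$, and the natural mapping from $\ell_1(\Gamma_n)$ to $\Lambda_n^*$ is a surjective isometry. Consequently, $\Lambda^*$ is isometric to $\ell_1$.
\end{lemma}
\begin{proof}
Since $P^{2n+1}=0$, the operator $I-P$ is invertible on $\ell_\infty(\Gamma_n)$, and it carries $\Lambda_n$ onto $c_0(\Gamma_n)$. Hence every functional on $\Lambda_n$ has the form
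\[f\mapsto\langle\nu,f-Pf\rangle=\Big\langle\nu-\sum_{\gamma}\nu(\gamma)p(\gamma),f\Big\rangle\]
for some $\nu\in\ell_1(\Gamma_n)$. This proves surjectivity.

Now take $\nu\in\ell_1(\Gamma_n)$ and a finite set $A\subseteq\Gamma_n$. By recursion on the level, define $f(\gamma)=\operatorname{sgn}\nu(\gamma)$ for $\gamma\in A$ and $f(\gamma)=\langle p(\gamma),f\rangle$ for $\gamma\notin A$. Then $\|f\|\le1$ and $f-Pf$ is supported on $A$, so $f\in B_{\Lambda_n}$. Moreover,
\[\langle\nu,f\rangle\ge\sum_{\gamma\in A}|\nu(\gamma)|-\sum_{\gamma\notin A}|\nu(\gamma)|.\]
As $A$ is arbitrary, the norm of $\nu$ on $\Lambda_n$ is its $\ell_1$-norm.
\end{proof}

The hypothesis that $E$ is uncomplemented enters through the next lemma.

\begin{lemma}\label{lemma-Fredholm}
Let $E$ be an uncomplemented subspace of $c_0$, $m\in\mathbb{N}$ and $(u_i)_{i>m}$ a weak$^*$ null sequence in $\ell_1$ with $u_i|_E=e_i^*|_E$ for all $i>m$. Then, for every $r\ge m$,
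\[\sup\Big\{\Big\|\sum_{i>m}\mu(i)u_i\Big\|:\mu\in S_r\cap E^\perp\Big\}\ge1.\]
\end{lemma}
\begin{proof}
The set $S_r\cap E^\perp$ is nonempty because $E$ has infinite codimension. Put $u_i=e_i^*$ for $i\le m$ and define $U:c_0\to c_0$ by $Ux=(u_i(x))_i$. Since $U$ is the identity on $E$, we have $I-U=VQ$, where $Q:c_0\to c_0/E$ is the quotient mapping and $V:c_0/E\to c_0$ is an operator. For the same reason $U^*$ leaves $E^\perp$ invariant. Let $A$ be its restriction to $E^\perp$, so that $A\mu=\sum_i\mu(i)u_i$. From $QVQ=Q(I-U)$ we obtain $(QV)^*=I-A$ under the identification $(c_0/E)^*=E^\perp$.

Suppose that the supremum in the statement equals $\theta<1$. For $t\in[0,1]$ and every $\mu\in E^\perp$ whose first $r$ coordinates vanish, $\|(I-tA)\mu\|\ge(1-\theta)\|\mu\|$. Therefore all the operators $I-tA$ are upper semi-Fredholm, and they all have the index of $I$. It follows that $I-A$, and with it $QV$, is a Fredholm operator. Choose operators $B$ and $F$ on $c_0/E$, with $F$ of finite rank, such that $QVB=I-F$. Write $F=QF'$ for an operator $F':c_0/E\to c_0$ of finite rank. Then $VB+F'$ is a right inverse of $Q$, so $I-(VB+F')Q$ is a projection of $c_0$ onto $E$, a contradiction.
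\end{proof}

\begin{lemma}\label{lemma-growth}
Let $E$ be an uncomplemented subspace of $c_0$ and $n\in\mathbb{N}$. Then there exists an operator $T_n:E\to\Lambda_n$ with $\|T_n\|\le2$ such that every extension $T':c_0\to\Lambda_n$ of $T_n$ satisfies $\|T'\|\ge n$.
\end{lemma}
\begin{proof}
We define functionals $\zeta(\gamma)\in E^*$ by recursion on the level of $\gamma\in\Gamma_n$, calling $a_{k,m}$ {\it active} if $\|\zeta(a_{k,m})\|<1$. Let $\zeta(a_{0,m})=0$ and
\[\zeta(b^\pm_{k,m,i})=\begin{cases}\zeta(a_{k,m})\pm e_i^*|_E&\text{if }a_{k,m}\text{ is active},\\ \zeta(a_{k,m})&\text{otherwise},\end{cases}\]
and let $\zeta(a_{k+1,j})$ be the average of $\zeta$ with respect to $p(a_{k+1,j})$. By induction, $\|\zeta(\gamma)\|\le2$ for all $\gamma$. Also,
\begin{equation}\label{eq-zeta}
\zeta(a_{k+1,j})=\zeta(a_{k,m_j})+\mu_j|_E\quad\text{whenever }a_{k,m_j}\text{ is active}.
\end{equation}
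For $x\in E$ set $(T_nx)(\gamma)=\zeta(\gamma)(x)$. The function $(I-P)T_nx$ vanishes at every $a_{k,m}$ and has modulus at most $|x(i)|$ at $b^\pm_{k,m,i}$. Since $k<n$ and $m<i$, each value of $i$ occurs in only finitely many of the latter symbols. Hence $T_nx\in\Lambda_n$, and $\|T_n\|\le2$.

Let $T':c_0\to\Lambda_n$ extend $T_n$ and put $y(\gamma)=T'^*\delta(\gamma)\in\ell_1$. Then $y(\gamma)|_E=\zeta(\gamma)$ and $\|y(\gamma)\|\le\|T'\|$. Because $(I-P)T'x\in c_0(\Gamma_n)$ for every $x\in c_0$,
\begin{equation}\label{eq-null}
y(\gamma)-T'^*p(\gamma)\to0\quad\text{weak$^*$ along every sequence of distinct points }\gamma\in\Gamma_n.
\end{equation}

Fix an active point $a=a_{k,m}$ with $k<n$. We claim that
\begin{equation}\label{eq-gain}
\sup\{\|y(a_{k+1,j})\|:a_{k+1,j}\text{ is active}\}\ge\|y(a)\|+1,
\end{equation}
the set on the left being nonempty. Since $a_{0,1}$ is active, $n$ applications of (\ref{eq-gain}) give $\|T'\|\ge n$.

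Denote the supremum in (\ref{eq-gain}) by $M$. For $i>m$ let $v_i^\pm=y(b^\pm_{k,m,i})-y(a)$. Both sequences $(v_i^+)$ and $(v_i^-)$ are weak$^*$ null by (\ref{eq-null}), and $v_i^\pm|_E=\pm e_i^*|_E$. For $\mu\in S_m$ we have
\[T'^*q_{k,m}(\mu)=y(a)+w(\mu),\quad\text{where}\quad w(\mu)=\sum_{i>m}\left(\mu(i)^+v_i^++\mu(i)^-v_i^-\right).\]
Take $\mu\in S_m\cap E^\perp$, choose $J$ as in (D) and let $j\to\infty$ in $J$. By (\ref{eq-zeta}), $\zeta(a_{k+1,j})\to\zeta(a)$ in norm, so $a_{k+1,j}$ is eventually active. At the same time $p(a_{k+1,j})\to q_{k,m}(\mu)$ in norm, and (\ref{eq-null}) shows that $y(a_{k+1,j})\to y(a)+w(\mu)$ weak$^*$. The norm being weak$^*$ lower semi-continuous, we get
\begin{equation}\label{eq-M}
M\ge\|y(a)+w(\mu)\|,\quad\text{for every }\mu\in S_m\cap E^\perp.
\end{equation}

Lemma \ref{lemma-Fredholm} applies to $u_i=(v_i^+-v_i^-)/2$, and $\sum_{i>m}\mu(i)u_i=(w(\mu)-w(-\mu))/2$. As $S_r\cap E^\perp$ is symmetric, for every $r\ge m$ there is $\nu_r\in S_r\cap E^\perp$ with $\|w(\nu_r)\|>1-1/r$. The sequence $(w(\nu_r))$ is weak$^*$ null, since
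\[|w(\nu_r)(x)|\le\sup_{i>r}\max\{|v_i^+(x)|,|v_i^-(x)|\},\quad\text{for every }x\in c_0.\]
Using $S_r\subseteq S_m$, (\ref{eq-M}) and (\ref{eq-additive}), we conclude that
\[M\ge\limsup_{r\to\infty}\|y(a)+w(\nu_r)\|\ge\|y(a)\|+1,\]
which is (\ref{eq-gain}).
\end{proof}

\begin{theorem}\label{thm-main}
The space $\Lambda$ is an isometric predual of $\ell_1$, and for a subspace $E$ of $c_0$ the following are equivalent:
\begin{itemize}
\item[(i)] $E$ is complemented in $c_0$;
\item[(ii)] every operator from $E$ to $\mathbb{G}$ extends to an operator from $c_0$ to $\mathbb{G}$;
\item[(iii)] every operator from $E$ to $\Lambda$ extends to an operator from $c_0$ to $\Lambda$.
\end{itemize}
\end{theorem}
\begin{proof}
The first statement is in Lemma \ref{lemma-predual}. Clearly (i) implies (ii), and (ii) implies (iii) because $\Lambda$ is isometric to a complemented subspace of $\mathbb{G}$. If $E$ is uncomplemented, take the operators $T_n$ of Lemma \ref{lemma-growth} and define $T:E\to\Lambda$ by $Tx=(n^{-1/2}T_nx)_n$. If $T'$ were an extension of $T$, its $n$th coordinate multiplied by $n^{1/2}$ would extend $T_n$. This would give $\|T'\|\ge n^{1/2}$ for all $n$.
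\end{proof}

Every infinite-dimensional complemented subspace of $c_0$ is isomorphic to $c_0$ (see \cite[Section 2.a]{LinTza77}), so any copy of $(\sum_n\ell_1^n)_{c_0}$ in $c_0$ is uncomplemented. We arrive at the answer to the question from \cite{CasMorSua06} recalled in the introduction.

\begin{corollary}\label{cor-LP}
The Lindenstrauss spaces $\Lambda$ and $\mathbb{G}$ are not Lindenstrauss--Pe\l czy\'nski spaces. In particular, an $\mathcal{L}_\infty$-space which is a quotient of $C[0,1]$ need not be a Lindenstrauss--Pe\l czy\'nski space, even if its dual is separable.
\end{corollary}

\section{Almost isometric extensions and $G$-spaces}\label{sect-G}

We now identify the separable targets for which extensions exist with almost the same norm. The positive part follows the selection approach of \cite{JohZip89,Zip91}. We need the selection to be homogeneous, a requirement also considered by Kalton \cite{Kal08}, and we include a short proof.

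\begin{lemma}\label{lemma-homogeneous}
Let $E$ be a subspace of $c_0$ and $\varepsilon>0$. Then there exists a mapping $\psi:E^*\to\ell_1$, weak$^*$ to weak$^*$ continuous on bounded sets, such that for all $\zeta\in E^*$ and $t\in\mathbb{R}$,
\[\psi(\zeta)|_E=\zeta,\qquad\psi(t\zeta)=t\psi(\zeta),\qquad\|\psi(\zeta)\|\le(1+\varepsilon)\|\zeta\|.\]
\end{lemma}
\begin{proof}
For $y\in\ell_1$ let $|y|=\left(\sum_i4^{-i}y(i)^2\right)^{1/2}$ and $N(y)=\|y\|+\varepsilon|y|$. The norm $N$ is strictly convex and weak$^*$ lower semi-continuous, and $\|y\|\le N(y)\le(1+\varepsilon)\|y\|$. So each $\zeta\in E^*$ has a unique extension $\psi(\zeta)\in\ell_1$ that minimizes $N$, and the three displayed properties hold.

The weak$^*$ topologies are metrizable on bounded sets. By compactness it is then enough to show that, if $\zeta_r\to\zeta$ and $\psi(\zeta_r)\to y$ weak$^*$, then $y=\psi(\zeta)$. Put $d_r=\psi(\zeta_r)-y$. Since $y|_E=\zeta$, the functional $\psi(\zeta)+d_r$ extends $\zeta_r$, and therefore
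\[N(y+d_r)-\|d_r\|\le N(\psi(\zeta)+d_r)-\|d_r\|.\]
By (\ref{eq-additive}) and the fact that $|d_r|\to0$, this yields $N(y)\le N(\psi(\zeta))$. Hence $y=\psi(\zeta)$.
\end{proof}

For the negative part a single subspace suffices, namely the hyperplane
\[H=\{x\in c_0:x(1)+x(2)+x(3)=0\}.\]

\begin{lemma}\label{lemma-hyperplane}
Let $Y$ be a separable Lindenstrauss space which is not a $G$-space. Then there exist $\eta>0$ and a nonzero operator $T:H\to Y$ such that every extension $T':c_0\to Y$ of $T$ satisfies $\|T'\|\ge(1+\eta)\|T\|$.
\end{lemma}
\begin{proof}
Identify $Y^*$ with $L_1(\nu)$. The extreme points of $B_{Y^*}$ are, up to sign, the normalized indicator functions of atoms. By Theorem \ref{thm-Effros} and the weak$^*$ metrizability of $B_{Y^*}$, there is a sequence $(\gamma_j)$ of distinct extreme points whose weak$^*$ limit $p$ is not a multiple of an extreme point. We can therefore write
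\[p=\alpha p_1+\beta p_2,\qquad\alpha\ge\beta>0,\quad\alpha+\beta\le1,\]
where $p_1$ and $p_2$ have norm one and disjoint supports. Let $g_1,g_2,\chi_j\in Y^{**}$ be given by integration against the signs of $p_1,p_2,\gamma_j$, respectively. Two distinct extreme points are either opposite or disjointly supported, so $\chi_j(p)\to0$.

Put $\varepsilon=\beta/4$ and $H_k=H\cap\operatorname{span}\{e_1,\dots,e_k\}$ for $k\ge3$. We construct operators $T_k:H_k\to Y$, each extending the preceding one, such that
\begin{equation}\label{eq-induction}
\|T_k\|<1+\varepsilon\quad\text{and}\quad\|T_k^*p\|<\alpha+\varepsilon.
\end{equation}
The operator $x\mapsto x(1)g_1+x(2)g_2$ from $H_3$ to $Y^{**}$ has norm at most $1$. Local reflexivity gives $T_3:H_3\to Y$ with $\|T_3\|<1+\varepsilon$ and
\begin{equation}\label{eq-T3}
p_1(T_3x)=x(1),\quad p_2(T_3x)=x(2),\quad\text{for every }x\in H_3.
\end{equation}
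Then $p(T_3x)=(\alpha-\beta)x(1)-\beta x(3)$, and so $\|T_3^*p\|\le\alpha$.

Suppose $T_k$ satisfies (\ref{eq-induction}). As $H_k$ is finite-dimensional, $T_k^*\gamma_j\to T_k^*p$ in norm. Choose $j=j_k>k$ with
\[\|T_k^*\gamma_j\|<\alpha+\varepsilon\quad\text{and}\quad\|T_k^*p\|+|\chi_j(p)|<\alpha+\varepsilon,\]
and define $R:H_{k+1}\to Y^{**}$ by $R(x+te_{k+1})=T_kx+t(1-\alpha)\chi_j$ for $x\in H_k$ and $t\in\mathbb{R}$. The space $Y^*$ is the $\ell_1$-sum of $\mathbb{R}\gamma_j$ and $\ker\chi_j$, whence
\[\|R\|\le\max\left\{\|T_k^*\gamma_j\|+1-\alpha,\ \|T_k\|\right\}<1+\varepsilon.\]
Apply local reflexivity to $R(H_{k+1})$ and the functionals $p$ and $\gamma_j$. We obtain an extension $T_{k+1}:H_{k+1}\to Y$ of $T_k$ with $\|T_{k+1}\|<1+\varepsilon$, $\|T_{k+1}^*p\|\le\|T_k^*p\|+|\chi_j(p)|<\alpha+\varepsilon$ and
\begin{equation}\label{eq-peak}
\gamma_{j_k}(T_{k+1}e_{k+1})=1-\alpha.
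\end{equation}
This completes the induction. The operators $T_k$ determine a nonzero $T:H\to Y$ with $\|T\|\le1+\beta/4$.

Let $T'$ be an extension of $T$ to $c_0$ and $\lambda=\|T'\|$. For $\xi\in Y^*$ denote by $\rho(\xi)\in\ell_1^3$ the vector of the first three coordinates of $T'^*\xi$. By (\ref{eq-T3}), there are $s,t\in\mathbb{R}$ with $\rho(p_1)=(1+s,s,s)$ and $\rho(p_2)=(t,1+t,t)$. Both vectors have norm at most $\lambda$, so $|s|,|t|\le\lambda-1$. Thus $h=\alpha s+\beta t$ satisfies $|h|\le\lambda-1$, and
\[\|\rho(p)\|=|\alpha+h|+|\beta+h|+|h|\ge\alpha+\beta-(\lambda-1).\]
On the other hand, (\ref{eq-peak}) gives $\lambda\ge\|T'^*\gamma_{j_k}\|\ge\|\rho(\gamma_{j_k})\|+1-\alpha$ for all $k\ge3$. Since $\rho(\gamma_{j_k})\to\rho(p)$, we get $\lambda\ge2+\beta-\lambda$, that is, $\lambda\ge1+\beta/2$. It remains to take $1+\eta=(1+\beta/2)/(1+\beta/4)$.
\end{proof}

\begin{theorem}\label{thm-G}
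For a separable Banach space $Y$ the following are equivalent:
\begin{itemize}
\item[(i)] for every subspace $E$ of $c_0$, every operator $T:E\to Y$ and every $\varepsilon>0$, there is an extension $T':c_0\to Y$ of $T$ with $\|T'\|\le(1+\varepsilon)\|T\|$;
\item[(ii)] $Y$ is a $G$-space.
\end{itemize}
\end{theorem}
\begin{proof}
Let $Y\subseteq C(K)$ be defined by the relations $f(s_\iota)=\lambda_\iota f(t_\iota)$ and let $T:E\to Y$ be an operator. For $s\in K$ let $\zeta_s\in E^*$ be the functional $x\mapsto(Tx)(s)$. With $\psi$ as in Lemma \ref{lemma-homogeneous}, the formula $(T'x)(s)=\psi(\zeta_s)(x)$ defines an extension $T':c_0\to C(K)$ of $T$ with $\|T'\|\le(1+\varepsilon)\|T\|$. Since $\zeta_{s_\iota}=\lambda_\iota\zeta_{t_\iota}$ and $\psi$ is homogeneous, $T'$ takes its values in $Y$. So (ii) implies (i).

Assume (i). By Lemma \ref{lemma-hyperplane} we only have to check that $Y$ is a Lindenstrauss space, and for this we use a standard argument (compare \cite{Lin64}). Take $x_i$ and $r_i$ as in Theorem \ref{thm-balls}. The space $\mathbb{R}^l$ with the norm $\|t\|=\sum_ir_i|t_i|$ is polyhedral, so we may regard it as a subspace of $c_0$. On $F=\{t:\sum_it_i=0\}$ define $Tt=\sum_it_ix_i$. For $t\in F\setminus\{0\}$ and $\sigma=\sum_it_i^+=\sum_it_i^-$,
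\[\|Tt\|=\frac1\sigma\Big\|\sum_{i,j}t_i^+t_j^-(x_i-x_j)\Big\|\le\frac1\sigma\sum_{i,j}t_i^+t_j^-(r_i+r_j)=\|t\|.\]
Let $T'$ be an extension of norm at most $1+\varepsilon$ and let $f_1,\dots,f_l$ be the standard basis of $\mathbb{R}^l$. The point $u=x_i-T'f_i$ does not depend on $i$, and $\|u-x_i\|\le(1+\varepsilon)r_i$. Hence Theorem \ref{thm-balls} applies.
\end{proof}

\begin{remark}
The $(1+\varepsilon)$ form of the theorem already fails for a very simple target. The hyperplane
\[W=\Big\{f\in c:\lim_if(i)=\frac{f(1)+f(2)}2\Big\}\]
of $c$ is an isometric predual of $\ell_1$ (see \cite{CasMigPia15}, or argue as in Lemma \ref{lemma-predual}). The operator $T:H\to W$ given by
\[Tx=\Big(x(1),\ x(2),\ \frac{x(4)-x(3)}2,\ \frac{x(5)-x(3)}2,\ \dots\Big)\]
has norm one. The last paragraph of the proof of Lemma \ref{lemma-hyperplane}, with $\alpha=\beta=1/2$, shows that each of its extensions to $c_0$ has norm at least $5/4$.
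\end{remark}

\section{Lower semi-continuity of the extension mapping and general domains}\label{sect-lsc}

Let $E$ be a subspace of $X$. By Zippin's criterion \cite{Zip90}, all $C(K)$-valued operators on $E$ extend to $X$ exactly when the functionals in $B_{E^*}$ can be extended to $X$ in a bounded and weak$^*$ continuous way. A global approach to operators with values in Lindenstrauss spaces was studied by Castillo and Su\'arez \cite{CasSua09}. We use a criterion stated in terms of the following multivalued mappings.

\begin{definition}
For a convex, symmetric and weak$^*$ compact set $C\subseteq X^*$ put
\[\Phi_C(\zeta)=\{y\in C:y|_E=\zeta\},\quad\text{for every }\zeta\in B_{E^*}.\]
We call $C$ an extension set for $E$ if $\Phi_C$ has nonempty values and is lower semi-continuous with respect to the weak$^*$ topologies.
\end{definition}

The mapping $\Phi_C$ is always absolutely convex. The space in the next lemma is obtained by successive amalgamations, as in the constructions of the Gurariy and Bourgain--Pisier spaces. Adding one dimension at a time makes it easy to keep track of lower semi-continuity.

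\begin{lemma}\label{lemma-envelope}
Every separable Banach space $E$ is contained isometrically in a separable Lindenstrauss space $Y$ such that $B_{Y^*}$ is an extension set for $E$.
\end{lemma}
\begin{proof}
Let $E_0=E$ and $E_n=E_{n-1}\oplus\mathbb{R}u_n$, where the $u_n$ are new vectors. We extend the norm step by step. Suppose $E_{n-1}$ is normed and that we are given $x_1,\dots,x_l\in E_{n-1}$ and $r_1,\dots,r_l>0$ with $\|x_i-x_j\|<r_i+r_j$ for all $i,j$. For $\xi\in B_{E_{n-1}^*}$ the interval
\[I_n(\xi)=\Big[\max_i(\xi(x_i)-r_i),\ \min_i(\xi(x_i)+r_i)\Big]\]
is nonempty, and its endpoints depend weak$^*$ continuously on $\xi$. The set of pairs $(\xi,t)$ with $\|\xi\|\le1$ and $t\in I_n(\xi)$ is convex, symmetric and weak$^*$ compact, and it contains a norm neighborhood of $0$. It is therefore the dual ball of a norm on $E_n$, where $t$ stands for the value at $u_n$. This norm extends that of $E_{n-1}$ and satisfies $\|u_n-x_i\|\le r_i$ for all $i$.

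Fix a countable dense set $D\subseteq E$. List in advance, each one infinitely often, all finite families $(x_i,r_i)$ with $x_i\in D+\operatorname{span}_{\mathbb{Q}}\{u_1,u_2,\dots\}$ and $r_i$ positive and rational. At step $n$ use the $n$th family if it meets the above requirements, and the single pair $(0,1)$ otherwise. Let $Y$ be the completion of $\bigcup_nE_n$. Any family as in Theorem \ref{thm-balls} can be approximated by a listed family with slightly larger radii which satisfies the strict inequalities, and the latter is used at some step. Hence $Y$ is a Lindenstrauss space.

Let $y\in B_{Y^*}$. For $\zeta\in B_{E^*}$ put $s_0(\zeta)=\zeta$, and let $s_n(\zeta)\in B_{E_n^*}$ be the extension of $s_{n-1}(\zeta)$ whose value at $u_n$ is the point of $I_n(s_{n-1}(\zeta))$ nearest to $y(u_n)$. By induction, $s_n$ is weak$^*$ continuous and $s_n(y|_E)=y|_{E_n}$. Together these mappings define a weak$^*$ continuous selection $s$ of $\Phi_{B_{Y^*}}$ with $s(y|_E)=y$. Since a continuous selection passes through every point of its graph, $\Phi_{B_{Y^*}}$ is lower semi-continuous.
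\end{proof}

\begin{theorem}\label{thm-criterion}
Let $E$ be a subspace of a separable Banach space $X$ and $\lambda\ge1$. The following are equivalent:
\begin{itemize}
\item[(i)] every operator $T$ from $E$ to a Lindenstrauss space has an extension to $X$ of norm at most $\lambda\|T\|$;
\item[(ii)] there exists an extension set $C\subseteq\lambda B_{X^*}$ for $E$.
\end{itemize}
If every operator from $E$ to $\mathbb{G}$ extends to $X$, then these conditions hold for some $\lambda$.
\end{theorem}
\begin{proof}
Let $Y\supseteq E$ be given by Lemma \ref{lemma-envelope} and suppose that the inclusion extends to $T':X\to Y$. The set $C=T'^*(B_{Y^*})$ lies in $\|T'\|B_{X^*}$. As $(T'^*\xi)|_E=\xi|_E$ for $\xi\in Y^*$, we have $\Phi_C(\zeta)=T'^*(\Phi_{B_{Y^*}}(\zeta))$, so $C$ is an extension set. This proves that (i) implies (ii). It also yields (ii) for some $\lambda$ under the last hypothesis, because $Y$ is complemented in $\mathbb{G}$.

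Assume (ii), let $Y$ now be any Lindenstrauss space and let $T:E\to Y$ have norm one. Evaluation on a dense sequence of $X$ maps $C$ linearly and homeomorphically onto a compact subset of $\mathbb{R}^{\mathbb{N}}$. Thus Theorem \ref{thm-LL} provides an affine, odd and weak$^*$ continuous selection $h$ of $\xi\mapsto\Phi_C(T^*\xi)$ on $B_{Y^*}$. For $x\in X$, the function $\xi\mapsto h(\xi)(x)$ is then evaluation at a unique point $T'x\in Y$. The operator $T'$ extends $T$ and $\|T'\|\le\lambda$.
\end{proof}

\begin{remark}
Let $E$ be an uncomplemented subspace of $c_0$. For $\lambda>1$ the mapping $\Phi_{\lambda B_{\ell_1}}$ has a continuous selection by Lemma \ref{lemma-homogeneous}, which is enough for $C(K)$-valued operators. Nevertheless, by Theorems \ref{thm-main} and \ref{thm-criterion}, no mapping $\Phi_C$ with nonempty values is lower semi-continuous. This is why the selection proof of the Lindenstrauss--Pe\l czy\'nski theorem cannot be carried over to Lindenstrauss spaces by means of Theorem \ref{thm-LL}.
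\end{remark}

In the absence of $\ell_1$, convexity and lower semi-continuity together produce linear extension operators on suitable finite-dimensional subspaces of $E^*$.

\begin{lemma}\label{lemma-linear}
Let $X$ contain no isomorphic copy of $\ell_1$ and let $C\subseteq\lambda B_{X^*}$ be an extension set for a subspace $E$ of $X$. Let $D\subseteq E$ be dense and $n\in\mathbb{N}$. Then there exists a finite set $A\subseteq D$ with the following property: for every subspace $W$ of $E^*$ that annihilates $A$ and has dimension at most $n$, there is an operator $V:W\to X^*$ with $\|V\|\le\lambda+1$ and $(Vw)|_E=w$ for all $w\in W$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm-slices} to $C_0=\Phi_C(0)$ and $\varepsilon=1/(n+1)$ to obtain $U_j$ and $\alpha_j$. By lower semi-continuity, $\Phi_C(\zeta)$ meets every $U_j$ for all $\zeta$ in a relative weak$^*$ neighborhood of $0$ in $B_{E^*}$. This neighborhood contains $Z=\{\zeta\in B_{E^*}:\zeta|_A=0\}$ for some finite $A\subseteq D$. For $\zeta\in Z$ put
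\[\Theta(\zeta)=\sum_j\alpha_j\left(U_j\cap\Phi_C(\zeta)\right)\quad\text{and}\quad\Psi(\zeta)=\tfrac12\left(\Theta(\zeta)-\Theta(-\zeta)\right).\]
Both sets are nonempty and contained in $\Phi_C(\zeta)$. The graph of $\Theta$ is convex, so $\Psi$ is absolutely convex. Moreover, $\Psi(0)\subseteq\varepsilon B_{X^*}$.

Given $W$, take an Auerbach basis $(w_i)$ of $W$, choose $y_i\in\Psi(w_i)$ and define $V$ by $Vw_i=y_i$. Clearly $(Vw)|_E=w$ for $w\in W$. Let $w=\sum_it_iw_i\in B_W$ and $y\in\Psi(w)$. Since $\sum_i|t_i|\le n$, absolute convexity gives
\[\frac{Vw-y}{n+1}\in\Psi\Big(\frac{\sum_it_iw_i-w}{n+1}\Big)=\Psi(0).\]
Therefore $\|Vw\|\le\|y\|+1\le\lambda+1$.
\end{proof}

\begin{theorem}\label{thm-Hilbertian}
Let $X$ be a Banach space such that every operator from a subspace of $X$ to $\mathbb{G}$ extends to $X$. Then $X$ is asymptotically Hilbertian.
\end{theorem}
\begin{proof}
The hypothesis passes to subspaces and to isomorphic spaces. It also passes to quotients. Indeed, if $Q$ is a quotient mapping and $T$ is defined on a subspace $F$ of its range, then any extension of $TQ$ from $Q^{-1}(F)$ vanishes on $\ker Q$ and so induces an extension of $T$ (compare \cite[Proposition 1.1]{JohZip95}). As $c_0$ is a quotient of $\ell_1$, Corollary \ref{cor-LP} shows that $X$ contains no isomorphic copy of $\ell_1$.

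Suppose $X$ is not asymptotically Hilbertian. By Theorem \ref{thm-FLM}, for each $s\in\mathbb{N}$ there is $n(s)$ such that every subspace of finite codimension in $X$ contains subspaces $F\subseteq G$, with $\dim G=n(s)$, for which all projections of $G$ onto $F$ have norm greater than $s$. Let $(s_k)$ be a sequence in which every positive integer occurs infinitely often. By Mazur's construction of basic sequences (see \cite[Section 1.a]{LinTza77}), we can choose successively such pairs $F_k\subseteq G_k$, for $s=s_k$, so that $(G_k)$ is a Schauder decomposition of its closed linear span $X_0$ whose partial sum projections have norm at most $2$. Let $D$ be the linear span of $\bigcup_kF_k$ and $E$ its closure. The coordinate projections $\pi_k:E\to F_k$ have norm at most $4$.

By Theorem \ref{thm-criterion}, $E$ has an extension set $C\subseteq\lambda B_{X_0^*}$ for some $\lambda$. Fix an integer $s\ge4(\lambda+1)$ and let $A\subseteq D$ be the finite set given by Lemma \ref{lemma-linear} for $n=n(s)$. Choose $k$ such that $s_k=s$ and $\pi_k$ vanishes on $A$. The space $W=\pi_k^*(F_k^*)$ annihilates $A$ and has dimension at most $n$, so there is an operator $V:W\to X_0^*$ as in that lemma. The operator $\xi\mapsto(V\pi_k^*\xi)|_{G_k}$ from $F_k^*$ to $G_k^*$ assigns to each functional one of its extensions and has norm at most $4(\lambda+1)$. Its adjoint is a projection of $G_k$ onto $F_k$ of norm at most $s$, contrary to the choice of $F_k$ and $G_k$.
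\end{proof}

Since a space containing $\ell_p$ with $p\ne2$ is not asymptotically Hilbertian, the theorem of Zippin \cite{Zip91} on subspaces of $\ell_p$ has no counterpart for Lindenstrauss targets either.

\begin{corollary}
Let $1\le p<\infty$, $p\ne2$, and let $X$ be $\ell_p$ or $L_p[0,1]$. Then there exist a subspace $E$ of $X$ and an operator from $E$ to $\mathbb{G}$ that has no extension to $X$.
\end{corollary}

\end{document}
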